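\documentclass[preprint,amsmath,amssymb]{revtex4}
\renewcommand{\d}{{\mathrm d}}

\begin{document}

\title{Energy Sum Rules for Particle-Antiparticle Asymmetries of
$\Lambda$ Production in Hadron-Nucleon Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Lambda$-$\bar\Lambda$ asymmetries in $\pi^\pm$, $K^\pm$, $p$ and
$\bar p$ collisions with protons are studied in collinear factorization,
without a model for the fragmentation functions. It is shown that when the
beam-antibeam differences are integrated over the beam energy, at fixed
laboratory momentum of the $\Lambda$, the beam enters only through its
valence quark numbers. Provided the integrals converge, these sum rules
determine the valence $u$ and $s$ quark to $\Lambda$ fragmentation functions
to all orders in $\alpha_s$, with no input on meson structure or on gluon and
unfavored fragmentation. The difference of the two functions obeys a relation
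from which the partonic cross sections also cancel. At leading order, a ratio
of the integrals tends at the kinematic limit to $0$ in the quark-diquark
model and to $1/2$ in the pQCD based analysis. Higher energy moments converge
faster and require only a few moments of the beam distributions.
\end{abstract}

\maketitle

The $\Lambda$ hyperon is the lightest baryon containing all three light
flavors, which makes it a natural place to ask how hadronization
distinguishes a strange quark from an up or down quark. Models disagree on the
answer: for $z\to1$ the ratio $D_u^\Lambda(z)/D_s^\Lambda(z)$ of fragmentation
functions tends to $0$ in the quark-diquark model and to $1/2$ in a pQCD based
analysis \cite{MSY00}. Ma, Schmidt and Yang \cite{MSY04} calculated in both
models the $\Lambda$-$\bar\Lambda$ asymmetries measured by the E769
Collaboration \cite{E769}, and found that $K^\pm$ beams at large $x_F$ can tell
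them apart. Their calculation is of leading order and takes the kaon parton
distributions from a parametrization. Christova and Leader \cite{CL} later
showed that particle-antiparticle differences involve only valence
fragmentation functions in any order of QCD. In their $ep$ and $pp$ reactions,
however, the strange function is multiplied by the small $s-\bar s$ distribution
of the nucleon. Charge differences in lepton induced reactions have since been
analyzed at next-to-next-to-leading order for pions and kaons \cite{GLZ}. For
the $\Lambda$, the global fit of Ref.~\cite{NPC} treats only
$\Lambda+\bar\Lambda$, and the first fit that separates the two \cite{MAP}
imposes $D^\Lambda_{\bar u}=D^\Lambda_{\bar d}=D^\Lambda_{\bar s}$. A kaon beam
supplies a strange valence quark, but its distribution is poorly known from
experiment \cite{JAM}. In this work we show that the distributions of the beam
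can be eliminated altogether, so that the qualitative test of
Ref.~\cite{MSY04} becomes a model independent determination. The method follows
the spirit of the Adler and Gross-Llewellyn Smith sum rules \cite{Adler}. Its
closest precedent known to us is the set of parton model Drell-Yan sum rules of
Ref.~\cite{BL}, where beam-antibeam differences are integrated using the
normalization of the valence quarks.

We begin with the kinematics of the process
\begin{equation}
A+B\to C+X ,
\end{equation}
where $B$ is a proton at rest and the transverse momentum $P_T$ of $C$ is large.
Neglecting masses against $P_T$, we form from $s=(P_A+P_B)^2$, $t=(P_A-P_C)^2$
and $u=(P_B-P_C)^2$ the variables
\begin{equation}
\zeta=-\frac us=\frac{E_C}{E_A},\qquad
\xi=-\frac ts=\frac{E_C-P_L}{M_B},
\end{equation}
where the energies and the longitudinal momentum $P_L$ refer to the laboratory
frame. They satisfy $x_F=\zeta-\xi$, $P_T^2=\zeta\xi s$ and $\zeta+\xi\le1$. Thus
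$\xi$ and $P_T$ specify the laboratory momentum of $C$, and at fixed $\xi$ and
$P_T$ a change of beam energy changes only $\zeta$. With $p_a=x_aP_A$,
$p_b=x_bP_B$ and $p_c=P_C/z$, the factorization theorem \cite{Fact} gives the
invariant cross section $\sigma_A^C=E_C\,\d^3\sigma/\d^3P_C$ as
\begin{equation}
\sigma_A^C=\sum_{a,b,c}\int\frac{\d x_a\,\d x_b\,\d z}{z^2}\,
f_a^A(x_a)f_b^B(x_b)D_c^C(z)\,
\hat\sigma_{ab}^c\Big(\frac{\zeta}{x_az},\frac{\xi}{x_bz},\frac{P_T}{z}\Big).
\label{fact}
\end{equation}
Here $\hat\sigma_{ab}^c$ is the invariant cross section for $a+b\to c+X$, to any
order in $\alpha_s$, as a function of $-\hat u/\hat s$, $-\hat t/\hat s$ and the
transverse momentum of $c$. We work with three massless flavors and a common
fixed scale $\mu\sim P_T$. All statements below are made at leading twist, that
is, within Eq.~(\ref{fact}).

The quantity of interest is odd under conjugation of both the beam and the
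produced hadron,
\begin{equation}
\Delta_A^C=\tfrac12\left[\sigma_A^C-\sigma_A^{\bar C}
-\sigma_{\bar A}^C+\sigma_{\bar A}^{\bar C}\right].
\end{equation}
It is half the difference of the asymmetries for the beams $A$ and $\bar A$, each
multiplied by its $C+\bar C$ cross section. For $i,j=u,d,s$ we define the valence
distributions and valence fragmentation functions
\begin{equation}
v_i^A=f_i^A-f_{\bar i}^A,\qquad F_j^C=D_j^C-D_{\bar j}^C .
\end{equation}
Charge conjugation gives $f_a^{\bar A}=f_{\bar a}^A$ and
$D_c^{\bar C}=D_{\bar c}^C$. As in Ref.~\cite{CL}, gluons and the symmetric sea
then drop out of the beam and of the fragmentation, and we find
\begin{eqnarray}
\Delta_A^C(\zeta,\xi,P_T)&=&\sum_i\int_\zeta^1\d x\,v_i^A(x)\,
W_i^C(\zeta/x,\xi,P_T),\label{conv}\\
W_i^C(\eta,\xi,P_T)&=&\sum_{b,j}\int\frac{\d x_b\,\d z}{z^2}\,
f_b^B(x_b)F_j^C(z)\,
h_{ib}^j\Big(\frac\eta z,\frac{\xi}{x_bz},\frac{P_T}{z}\Big),\label{W}
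\end{eqnarray}
with
\begin{equation}
h_{ib}^j=\tfrac12\left[\hat\sigma_{ib}^j-\hat\sigma_{ib}^{\bar j}
-\hat\sigma_{\bar ib}^j+\hat\sigma_{\bar ib}^{\bar j}\right].
\label{h}
\end{equation}
The function $W_i^C$ does not depend on the beam. It plays the role of
$\Delta^C$ for a beam of quarks of flavor $i$.

Equation~(\ref{conv}) shows why the kaon distributions matter. At leading order
$h_{ib}^j\propto\delta_{ij}$, as we verify below. If the strange asymmetry of
the proton is neglected, the substitution
\begin{equation}
v_s^K\to\lambda v_s^K,\qquad F_s^\Lambda\to F_s^\Lambda/\lambda
\label{deg}
\end{equation}
therefore leaves $\Delta_A^\Lambda$ unchanged for pion, kaon and proton beams.
Data with $s\le s_{max}$ and $P_T\ge P_T^{min}$ involve only
$x\ge(P_T^{min})^2/s_{max}$, so the normalization of $v_s^K$ can be restored at
smaller $x$ with no visible effect. Such differences alone cannot fix the size of
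$F_s^\Lambda$. The same ambiguity appears in the asymmetry itself. In the rough
approximation that only the valence quarks of a $K^-$ fragment, the asymmetry is
$(1-\kappa r)/(1+\kappa r)$, where $\kappa$ and $r$ are effective values of
$f^K_{\bar u}/f^K_s$ and $D_u^\Lambda/D_s^\Lambda$. The E769 value
$0.749\pm0.025$ at $0.3\le x_F\le0.4$ would then mean $\kappa r\approx0.14$, which
either model can accommodate with a suitable $\kappa$.

We now remove this ambiguity by integrating over the beam energy. At fixed $\xi$
and $P_T$ we define
\begin{equation}
S_A^C=\int\frac{\d E_A}{E_A}\Big(\frac{E_C}{E_A}\Big)^{n-1}\Delta_A^C
=\int_0^1\d\zeta\,\zeta^{n-2}\Delta_A^C,\qquad
Y_i^C=\int_0^1\d\eta\,\eta^{n-2}W_i^C .
\end{equation}
Since $P_T$ stays constant along the path of integration, so does the scale
$\mu$. The substitution $\zeta=x\eta$ in Eq.~(\ref{conv}) then gives, to all orders,
\begin{equation}
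S_A^C=\sum_iV_i^A(n)\,Y_i^C,\qquad
V_i^A(n)=\int_0^1\d x\,x^{n-1}v_i^A(x).
\label{mom}
\end{equation}
For $n>1$ the integrals converge absolutely, because at each order the partonic
cross sections grow at most as a power of the logarithm of the energy. For $n=1$
the $V_i^A$ are conserved quark numbers. In the order $(u,d,s)$ they are
$(1,-1,0)$ for $\pi^+$, $(-1,0,1)$ for $K^-$ and $(2,1,0)$ for $p$. Labeling these
three beams by $\pi$, $K$ and $p$, we obtain the sum rules
\begin{equation}
S_\pi=Y_u-Y_d,\qquad S_K=Y_s-Y_u,\qquad S_p=2Y_u+Y_d ,
\label{SR}
\end{equation}
or equivalently
\begin{equation}
Y_u=\frac{S_p+S_\pi}{3},\qquad Y_d=\frac{S_p-2S_\pi}{3},\qquad
Y_s=S_K+\frac{S_p+S_\pi}{3}.
\label{quark}
\end{equation}
Hence the hadron beams combine into pure $u$, $d$ and $s$ quark beams, whatever
their internal structure. For other $n$ the $Y_i$ follow by inverting the
$3\times3$ matrix $V_i^A(n)$. Up to small entries for non-valence flavors, its
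determinant is $V_s^KV_u^\pi(V_u^p+V_d^p)$ in magnitude, and does not vanish.

Convergence at $n=1$ needs a comment. It holds at leading order, by
Eq.~(\ref{LO}) below. In higher orders, the exchange of flavor with the beam quark
is suppressed by a power of the energy up to logarithms \cite{KL}, so a divergence
could come only from odderon exchange. We do not prove that such a term is absent,
but the sum rules can be checked for it. If the three measured integrals converge
at $n=1$, Abel's theorem says that they are the limits of $S_A$ for $n\to1^+$.
Since $V_i^A(n)$ tends to an invertible matrix, the $Y_i$ also have limits, and
these obey Eqs.~(\ref{SR}) and (\ref{quark}). In what follows we take either
$n>1$, or $n=1$ with convergent partonic integrals.

We next work out the flavor structure of the $Y_i$. Let
\begin{equation}
k_{ib}^j(w,p_T)=\int_0^1\d\eta\,\eta^{n-2}\,h_{ib}^j(\eta,w,p_T).
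\end{equation}
By charge conjugation Eq.~(\ref{h}) is unchanged under $b\to\bar b$. The target
therefore enters only through its gluon distribution $g$ and the sums
$q_l=f_l^B+f_{\bar l}^B$. Massless QCD is also invariant under permutations of the
flavors, so a kernel can depend only on which of its flavor indices coincide.
There are two such patterns for two indices and five for three, and the most
general form is
\begin{equation}
k_{ig}^j=c_0+c_1\delta_{ij},\qquad
k_{il}^j=k_0+k_1\delta_{ij}+k_2\delta_{il}+k_3\delta_{jl}
+k_4\delta_{ij}\delta_{il}.
\label{flav}
\end{equation}
We write the integrations over $x_b$ and $z$ as
\begin{eqnarray}
(f*H)(\xi,P_T)&=&\int_\xi^1\d x\,f(x)\,H(\xi/x,P_T),\\
(H\otimes F)(\xi,P_T)&=&\int_\xi^1\d z\,z^{n-3}F(z)\,H(\xi/z,P_T/z),
\end{eqnarray}
where $H=0$ for $\xi>1$. These operations only rescale the arguments of $H$, so any
two of them commute. Equations~(\ref{W}) and (\ref{flav}) become
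\begin{equation}
Y_i=(G+q_i*k_4)\otimes F_i+q_i*k_2\otimes F_\Sigma+U,
\label{Y}
\end{equation}
where the subscript $\Sigma$ denotes a sum over flavors, and
\begin{equation}
G=g*c_1+q_\Sigma*k_1,\qquad
U=(g*c_0+q_\Sigma*k_0)\otimes F_\Sigma+\sum_lq_l*k_3\otimes F_l
\end{equation}
are independent of $i$.

For the $\Lambda$, isospin symmetry gives $F_u^\Lambda=F_d^\Lambda$. The $u$ and
$s$ quark beams still have different kernels, because the proton contains more $u$
than $s$ quarks. This difference is itself measured by the pion beams. With
$q_{ud}=q_u-q_d$ and $q_{us}=q_u-q_s$, Eq.~(\ref{Y}) gives
\begin{eqnarray}
Y_u^\Lambda-Y_d^\Lambda&=&q_{ud}*Z,\nonumber\\
Y_u^\Lambda&=&(G+q_s*k_4)\otimes F_u^\Lambda+q_{us}*Z
+q_s*k_2\otimes F_\Sigma^\Lambda+U,\\
Y_s^\Lambda&=&(G+q_s*k_4)\otimes F_s^\Lambda
+q_s*k_2\otimes F_\Sigma^\Lambda+U,\nonumber
\end{eqnarray}
where $Z=k_4\otimes F_u^\Lambda+k_2\otimes F_\Sigma^\Lambda$. Eliminating $Z$, we
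arrive at our main result,
\begin{eqnarray}
X_u\equiv q_{ud}*Y_u^\Lambda-q_{us}*(Y_u^\Lambda-Y_d^\Lambda)
&=&\Gamma\otimes F_u^\Lambda+\Omega,\label{Xu}\\
X_s\equiv q_{ud}*Y_s^\Lambda&=&\Gamma\otimes F_s^\Lambda+\Omega,\label{Xs}
\end{eqnarray}
with the same $\Gamma$ and $\Omega$ in both lines,
\begin{equation}
\Gamma=q_{ud}*(G+q_s*k_4),\qquad
\Omega=q_{ud}*\left(q_s*k_2\otimes F_\Sigma^\Lambda+U\right).
\end{equation}
The left hand sides are built from measured cross sections and the quark
distributions of the proton. The term $\Omega$ starts at order $\alpha_s^3$, one
order beyond $\Gamma$, and it cancels exactly in the difference. For $n=1$ this
difference involves the meson beams only,
\begin{equation}
X_s-X_u=q_{ud}*S_K^\Lambda+q_{us}*S_\pi^\Lambda
=\Gamma\otimes(F_s^\Lambda-F_u^\Lambda).
\label{diff}
\end{equation}

The kernel $\Gamma$ is calculable, but at fixed target energies the higher order
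corrections are known to be very large \cite{dFV}. It is therefore useful that
$\Gamma$ can be measured by detecting charged pions in the same experiment. For
$C=\pi^+$, isospin and charge conjugation give $F_u=-F_d\equiv F^\pi$ and
$F_s=F_\Sigma=0$. From Eq.~(\ref{Y}),
\begin{eqnarray}
Y_u^\pi-Y_d^\pi&=&\left[2G+(q_u+q_d)*k_4\right]\otimes F^\pi,\nonumber\\
Y_s^\pi-Y_u^\pi&=&-\left[G+q_u*k_4\right]\otimes F^\pi .
\end{eqnarray}
We convolute the first line with $q_{us}$ and the second with $2q_{us}-q_{ud}$, and
add. The coefficient of $G$ is $q_{ud}$. That of $k_4$ is the convolution product
$(q_u-q_s)(q_u+q_d)-(q_u+q_d-2q_s)q_u=q_{ud}\,q_s$. Hence
\begin{equation}
X^\pi\equiv q_{us}*(Y_u^\pi-Y_d^\pi)+(2q_{us}-q_{ud})*(Y_s^\pi-Y_u^\pi)
=\Gamma\otimes F^\pi ,
\end{equation}
and comparison with Eqs.~(\ref{Xu}) and (\ref{Xs}) gives
\begin{equation}
(X_s-X_u)\otimes F^\pi=X^\pi\otimes(F_s^\Lambda-F_u^\Lambda).
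\label{cal}
\end{equation}
For $n=1$ the two differences in $X^\pi$ are simply $S_\pi^\pi$ and $S_K^\pi$.
Equation~(\ref{cal}) then contains no partonic cross section, no coupling constant,
no gluon distribution and no meson distribution. It relates the flavor symmetry
breaking in $\Lambda$ fragmentation, to all orders, to the valence fragmentation
function of the pion, which is known from Ref.~\cite{GLZ}.

These equations have a unique solution. A line $P_T=\xi P_0$ with constant $P_0$
corresponds to a fixed laboratory angle. On it we put $\xi=e^{-\tau}$ and obtain
\begin{equation}
H\otimes F=\int_0^\tau\d\tau'\,\phi(\tau-\tau')\,\psi(\tau'),
\end{equation}
with $\phi(\tau)=H(e^{-\tau},P_0e^{-\tau})$ and
$\psi(\tau)=e^{-(n-2)\tau}F(e^{-\tau})$. Titchmarsh's theorem \cite{Tit} states that
if $\phi$ and $\psi$ are integrable and this convolution vanishes on $(0,T)$, then
they vanish almost everywhere on $(0,T_1)$ and $(0,T_2)$ respectively, with
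$T_1+T_2\ge T$. Suppose that the kernel is integrable and does not vanish
identically on any interval ending at $\xi=1$, so that $T_1=0$. Applying the theorem
to the difference of two solutions, we see that $X_s-X_u$ for $\xi\ge\xi_0$ fixes
$F_s^\Lambda-F_u^\Lambda$ for $z\ge\xi_0$. No data at $P_T<\xi_0P_0$ are needed. In
particular, $X_s-X_u$ vanishes in this range if and only if the $u$ and $s$ valence
functions coincide there. Once the difference is known, Eq.~(\ref{Xu}) takes the form
\begin{equation}
(\Gamma+\Gamma')\otimes F_u^\Lambda=X_u-\Gamma''\otimes(F_s^\Lambda-F_u^\Lambda),
\end{equation}
where $\Gamma'$ and $\Gamma''$ are the kernels contained in $\Omega$, whose
$\alpha_s^3$ terms follow from Ref.~\cite{ACGG}. The same argument then fixes
$F_u^\Lambda$. We show below that the leading term of $\Gamma$ is positive. At any
fixed order, $\Gamma$ and $\Gamma+\Gamma'$ are polynomials in $\alpha_s$ with this
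leading term, so they can vanish near $\xi=1$ for at most finitely many values of
$\alpha_s$.

We now evaluate the kernels at leading order. With $\eta=-\hat u/\hat s$,
$w=-\hat t/\hat s$ and $\hat s=p_T^2/(\eta w)$ we have
$\hat\sigma=(\alpha_s^2/\hat s^2)|M|^2\delta(1-\eta-w)$, where \cite{CKR}
\begin{eqnarray}
|M|^2_{qg\to q}&=&\frac{\hat s^2+\hat u^2}{\hat t^2}
-\frac49\frac{\hat s^2+\hat u^2}{\hat s\hat u},\qquad
|M|^2_{qq'\to q}=|M|^2_{q\bar q'\to q}
=\frac49\frac{\hat s^2+\hat u^2}{\hat t^2},\nonumber\\
|M|^2_{qq\to q}&=&\frac49\left[\frac{\hat s^2+\hat u^2}{\hat t^2}
+\frac{\hat s^2+\hat t^2}{\hat u^2}\right]
-\frac8{27}\frac{\hat s^2}{\hat t\hat u},\\
|M|^2_{q\bar q\to q}&=&\frac49\left[\frac{\hat s^2+\hat u^2}{\hat t^2}
+\frac{\hat t^2+\hat u^2}{\hat s^2}\right]
-\frac8{27}\frac{\hat u^2}{\hat s\hat t}.\nonumber
\end{eqnarray}
At this order $c_0$ and $k_0$ have no diagrams. The kernel $k_2$ vanishes because
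$q\bar q\to q'\bar q'$ is symmetric in $\hat t$ and $\hat u$, and $k_3$ vanishes
because $qq'$ and $\bar qq'$ scattering are equal. Thus $\Omega=0$. For three equal
flavors, Eq.~(\ref{h}) gives
\begin{equation}
\tfrac12\left[|M|^2_{qq\to q}+|M|^2_{q\bar q\to q}
-|M|^2_{q\bar q\to q}(\hat t\leftrightarrow\hat u)\right]
=|M|^2_{qq'\to q}-\frac49+\frac8{27}\frac{\hat t^2}{\hat s\hat u},
\end{equation}
where we used $\hat s^3+\hat t^3+\hat u^3=3\hat s\hat t\hat u$. The integration over
$\eta$ turns each $|M|^2$ into $(\alpha_s^2/p_T^4)\,\bar w^nw^2|M|^2$, with
$\bar w=1-w$. In units of $\alpha_s^2\bar w^{n-1}/p_T^4$ the kernels are polynomials,
\begin{equation}
c_1=(1+\bar w^2)\Big(\bar w+\frac49w^2\Big),\qquad
k_1=\frac49\bar w(1+\bar w^2),\qquad
k_4=-\frac49\bar ww^2-\frac8{27}w^4 .
\label{LO}
\end{equation}
Each has a fixed sign and is bounded, so the $n=1$ integrals converge absolutely. In
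the same units $c_1\ge\frac49w^4$ and $k_1+k_4=\frac89\bar w^2-\frac8{27}w^4$. The
integrand of $G+q_s*k_4$ therefore satisfies
\begin{equation}
g\,c_1+(q_u+q_d)k_1+q_s(k_1+k_4)\ge(q_u+q_d)k_1
+\frac49w^4\Big(g-\frac23q_s\Big).
\end{equation}
We conclude that $\Gamma>0$ under two mild conditions on the proton, which we assume:
$q_u>q_d$, which is the parton model statement $F_2^p>F_2^n$, and $g\ge\frac23q_s$.

The comparison of models is now immediate. At leading order
$\Gamma=\alpha_s^2\gamma(\xi)/P_T^4$ with $\gamma>0$, and
\begin{equation}
R(\xi)\equiv\frac{X_u}{X_s}
=\frac{\int_\xi^1\d z\,z^{n+1}\gamma(\xi/z)F_u^\Lambda(z)}
{\int_\xi^1\d z\,z^{n+1}\gamma(\xi/z)F_s^\Lambda(z)} .
\label{R}
\end{equation}
For $F_s^\Lambda>0$ this is an average of $F_u^\Lambda/F_s^\Lambda$ with a positive
weight, so that
\begin{equation}
\inf_{\xi<z<1}\frac{F_u^\Lambda(z)}{F_s^\Lambda(z)}\le R(\xi)\le
\sup_{\xi<z<1}\frac{F_u^\Lambda(z)}{F_s^\Lambda(z)} .
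\label{bound}
\end{equation}
If we take moments in $\xi$ at fixed $P_T$, of an order $m$ high enough to converge,
even $\gamma$ cancels,
\begin{equation}
\frac{\int_0^1\d z\,z^{m+n+1}F_u^\Lambda(z)}{\int_0^1\d z\,z^{m+n+1}F_s^\Lambda(z)}
=\frac{\int_0^1\d\xi\,\xi^{m-1}X_u}{\int_0^1\d\xi\,\xi^{m-1}X_s}.
\end{equation}
In the parametrization of Ref.~\cite{MSY04} the sea part cancels in $F_q^\Lambda$. For
all three options for unfavored fragmentation considered there,
$F_u^\Lambda/F_s^\Lambda$ is the ratio of the valence $u$ and $s$ distributions in the
$\Lambda$. Equation~(\ref{bound}) then predicts
\begin{equation}
\lim_{\xi\to1}R(\xi)=\left\{\begin{array}{ll}
0,&\mbox{quark-diquark model},\\
1/2,&\mbox{pQCD based analysis},
\end{array}\right.
\label{lim}
\end{equation}
with no dependence on the kaon or the pion. Beyond leading order $\Omega$ must be
included. It need not be uniformly small as $\xi\to1$, and we claim
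Eqs.~(\ref{R})--(\ref{lim}) only at leading order. The all order test of a model is
\begin{equation}
X_u\otimes F_s^\Lambda-X_s\otimes F_u^\Lambda
=\Omega\otimes(F_s^\Lambda-F_u^\Lambda),
\end{equation}
which follows from Eqs.~(\ref{Xu}) and (\ref{Xs}), and in which $\Gamma$ and all its
corrections have cancelled.

We finally consider a scan that ends at a beam energy $E_{max}$, that is, at
$\zeta=\epsilon=E_C/E_{max}$. By Eq.~(\ref{conv}) the omitted part of $S_A$ is
\begin{equation}
\delta S_A=\sum_i\int_0^1\d\eta\,\eta^{n-2}W_i
\int_0^{\min(1,\epsilon/\eta)}\d x\,x^{n-1}v_i^A(x).
\end{equation}
Since $x\eta\le\epsilon$ in this region,
\begin{equation}
|\delta S_A|\le\epsilon^{n-1}\sum_i\int_0^1\d x\,|v_i^A(x)|
\int_0^1\frac{\d\eta}{\eta}\,|W_i| .
\label{tail}
\end{equation}
For distributions of fixed sign the $x$ integral is the magnitude of a quark number,
so the bound is independent of their shape. For $n=1$, the Regge behavior
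$|v_i^A|\le\beta x^{-1/2}$ gives
$|\delta S_A|\le2\beta\epsilon^{1/2}\sum_i\int\d\eta\,\eta^{-3/2}|W_i|$. Both bounds
are finite at leading order. The $n=1$ sum rules thus converge slowly, and at a few
hundred GeV they would need a substantial extrapolation. The practical choice at such
energies is $n=3$, where the bound (\ref{tail}) falls as $E_{max}^{-2}$. The only
meson input is then the valence moments $\langle x^2\rangle$, which are matrix elements
of local operators and have been computed in lattice QCD \cite{ETM}. If one neglects
scaling violations at leading order, $P_T^4\sigma_A^C$ depends only on $\zeta$ and
$\xi$. The scan can then be replaced by an integral at a single energy, along a curve
of constant $\xi=\frac12(\sqrt{x_F^2+4P_T^2/s}-x_F)$. The published E769 asymmetries
are integrated over either $x_F$ or $P_T$ and come mostly from small $P_T$. They do
not allow the sum rules to be evaluated, and we make no numerical extraction here.

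In summary, we have shown that energy integrals of the $\Lambda$-$\bar\Lambda$
differences for pion, kaon and proton beams are equivalent to measurements with pure
quark beams. This removes the degeneracy between the kaon distributions and the
fragmentation functions that affects the asymmetries at finite energy. The integrals
determine the valence $u$ and $s$ quark to $\Lambda$ fragmentation functions uniquely
and to all orders in $\alpha_s$, and their difference follows from pion production in
the same experiment without any partonic calculation. The lowest moment needs no
information on the structure of the beam, subject to its convergence beyond leading
order, while higher moments need only the corresponding valence moments. Cross sections
for $\Lambda$ and $\bar\Lambda$ at large $P_T$, measured with beams of both charges over
a range of energies, would thus decide between the quark-diquark model and the pQCD
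based analysis without a model of the kaon.

\end{document}
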